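\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\de{\partial}
\def\eps{\varepsilon}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Ill-posedness of 2D Boussinesq on sets of positive measure]{Strong ill-posedness of the 2D Boussinesq equations on sets of positive measure and generic non-existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the vorticity and both components of the density gradient of the two-dimensional inviscid Boussinesq system can be made arbitrarily large, at a prescribed short time, on a set whose measure stays bounded from below. This is achieved by smooth, localized, $C^1$-small perturbations of any smooth solution, including the stably stratified equilibrium. In particular there is norm inflation in every $L^p$, $0<p\le\infty$. The perturbations are also small in $B^1_{\infty,q}$ for any given $q>1$, which is sharp. In the limit we obtain classical solutions that blow up along a set of trajectories of positive measure. For generic $C^1$ data, no weak solution satisfying the energy inequality has its vorticity given by a measure, on any disc and any initial time interval.
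\end{abstract}
\maketitle

\section{Introduction and Result}
We study the inviscid Boussinesq equations for a velocity $u$ and a density $\rho$ depending on $t\ge0$ and $(x,y)\in\R^2$,
\begin{equation}\label{eq:B}
\de_tu+u\cdot\nabla u+\nabla p=-\rho e_2,\qquad \de_t\rho+u\cdot\nabla\rho=0,\qquad \Div u=0.
\end{equation}
The vorticity $\omega=\de_yu_1-\de_xu_2$ satisfies $\de_t\omega+u\cdot\nabla\omega=\de_x\rho$. We fix $\kappa\in\R$ and write $\rho=-\kappa y+\theta$. After a change of pressure, the pair $V=(u,\theta)$ solves
\begin{equation}\label{eq:Bk}
\de_tu+u\cdot\nabla u+\nabla p=-\theta e_2,\qquad \de_t\theta+u\cdot\nabla\theta=\kappa u_2,\qquad \Div u=0.
\end{equation}
The case $\kappa=1$ describes perturbations of the stable stratification, and $\kappa=0$ is the system without background stratification.

For constant density, bounded vorticity gives the classical well-posedness class of Yudovich. Its counterpart for \eqref{eq:B} is $(\omega,\nabla\rho)\in L^\infty$. Elgindi \& Masmoudi \cite{EM} proved mild ill-posedness in this class. Bianchini, Hientzsch \& Iandoli \cite{BHI}, building on \cite{ESK}, proved strong ill-posedness for $\kappa\in\{0,1\}$: from data with $(\omega,\nabla\theta)$ small in $L^\infty$, the norm $\|\de_x\rho\|_{L^\infty}$ grows by an arbitrarily large factor in arbitrarily short time. In their examples $\omega$ and $\de_y\rho$ stay bounded.

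This leaves three questions. Does the vorticity inflate as well? Does some weaker quantity, such as an $L^p$ norm of $(\omega,\nabla\theta)$, remain under control? Can solutions fail to exist? We show that the vorticity does inflate, that no such quantity is controlled, and that non-existence is generic.

\subsection*{Notation and convention}
\begin{itemize}
\item We set $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\de_y,\de_x)$, $(\nabla u)_{ij}=\de_ju_i$ and $(v\otimes w)_{ij}=v_iw_j$. Matrices carry the operator norm. We write $f\sim g$ if $C^{-1}g\le f\le Cg$.
\item A solution of \eqref{eq:Bk} is \emph{regular} on $[0,T]$ if $V\in C([0,T];H^s)$ for all $s$. Its flow is $X(t,a)$. We use the classical local theory \cite{CN}: data in $H^\infty=\bigcap_sH^s$ generate a unique regular solution, which persists as long as $\nabla V$ is bounded, and for integer $s\ge3$
\begin{equation}\label{eq:Hs}
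\|V(t)\|_{H^s}\le\|V(0)\|_{H^s}\exp\Big(C_{s,\kappa}\int_0^t(1+\|\nabla V\|_{L^\infty})\Big).
\end{equation}
\item For $1\le q\le\infty$ we set $E_q=L^2\cap C^1\cap B^1_{\infty,q}$, with the sum of the three norms. Here $\|f\|_{B^1_{\infty,q}}=\|(2^j\|\Delta_jf\|_{L^\infty})_{j\ge-1}\|_{\ell^q}$. Note that $E_\infty=L^2\cap C^1$.
\item An \emph{admissible solution} on $[0,\tau]$ is a weakly continuous map $V:[0,\tau]\to L^2$ that solves \eqref{eq:Bk} in distributions and satisfies the energy inequality
\[
\|V(t)\|_{L^2}^2\le\|V(0)\|_{L^2}^2+2(\kappa-1)\int_0^t\!\!\int\theta u_2\qquad\text{for all }t.
\]
Equality holds, for instance, for finite-energy solutions with $(\omega,\nabla\theta)\in L^\infty_t(L^2\cap L^\infty)$.
\end{itemize}

\subsection*{Main Results}
\begin{Thm}[Inflation on a set of fixed measure]\label{thm:1}
Let $\bar V$ be a regular solution on $[0,\bar T]$, let $B$ be an open disc, $\delta>0$ and $1<q\le\infty$. There is $T_0\in(0,\bar T]$ such that for each $T\in(0,T_0]$ there is $c>0$ with the following property. For every $M>0$ there is a regular solution $V$ on $[0,T]$ with
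\[
V(0)-\bar V(0)\in C_c^\infty(B),\qquad \|V(0)-\bar V(0)\|_{E_q}<\delta,
\]
such that, at time $T$,
\[
\big|\big\{(x,y)\in B:\ \min(|\omega|,|\de_x\rho|,|\de_y\rho|)>M\big\}\big|\ge c.
\]
\end{Thm}
The choice $\bar V=0$, $\kappa\in\{0,1\}$ is the setting of \cite[Theorems 1.1 and 1.2]{BHI}. The essential point is that $c$ does not depend on $M$. Therefore $\int_BF(|\omega(T)|)$ is unbounded for \emph{every} $F\ge0$ that tends to infinity at infinity, however slowly. The same holds for $\de_x\rho$ and $\de_y\rho$.

\begin{Thm}[Blow-up on a set of positive measure]\label{thm:2}
In the setting of Theorem \ref{thm:1} there is a solution $V\in C([0,T);L^2\cap C^1)$ such that $V(0)\in E_1$, $V(0)=\bar V(0)$ outside $B$, $\|V(0)-\bar V(0)\|_{E_q}<\delta$, and
\[
\int_0^T|\omega(t,X(t,a))|\,dt=\int_0^T|\de_x\rho(t,X(t,a))|\,dt=\infty
\]
for all $a$ in a set of measure at least $c$.
\end{Thm}

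\begin{Thm}[Generic non-existence]\label{thm:3}
Let $1<q\le\infty$ and let $\mathcal E_q$ be the closure in $E_q$ of the $H^\infty$ data with divergence-free velocity. There is a dense $G_\delta$ subset of $\mathcal E_q$ with the following property. If $V$ is an admissible solution on some interval $[0,\tau]$ with $V(0)$ in this set, then for every disc $B$ neither $\omega$ nor $\de_x\rho$ is a finite measure on $(0,\tau)\times B$.
\end{Thm}

\begin{Rmk}[Sharpness and limitations]
The condition $q>1$ cannot be removed. The standard transport and pressure estimates in $B^1_{\infty,1}$ \cite[Chapters 3 and 7]{BCD} bound $\|V(t)\|_{E_1}$ on a time interval that depends only on $\|V(0)\|_{E_1}$. The datum of Theorem \ref{thm:2} lies in this well-posedness class, but we do not claim that it is smooth. We give no lower bound for $c$, we perturb both velocity and density, and we do not treat the axisymmetric Euler equations.
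\end{Rmk}

\subsection*{Comparison with the recent literature on ill-posedness}
Bianchini \& Mart\'inez-Zoroa \cite{BM} recently constructed solutions near the stable stratification that leave $H^2$ instantly. Their vorticity remains continuous. Norm inflation in supercritical spaces is proved in \cite{CX,LY}; smallness in those spaces does not control the Lipschitz norm of the data. For the 2D Euler equations, $C^1$ ill-posedness is due to \cite{BL,EM}, but there all $L^p$ norms of the vorticity are conserved. To our knowledge, Theorems \ref{thm:1}--\ref{thm:3} are the first results in which Lipschitz-small perturbations inflate the $L^p$ norms of the Boussinesq vorticity for finite $p$.

\subsection*{Comparison with the recent literature on finite-time blow-up}
Blow-up for \eqref{eq:B} was proved by Chen \& Hou \cite{CH} in the presence of a boundary and by Elgindi \& Pasqualotto \cite{EP} for $C^{1,\alpha}$ data on $\R^2$. The cascade method of C\'ordoba, Mart\'inez-Zoroa and their collaborators \cite{CLM} led to blow-up with a smooth force, due to Alp\"oge \& Buckmaster \cite{AB}. Following \cite{OAI}, unforced blow-up from smooth data was obtained by Chen, Hou \& Xiang \cite{CHX} on the torus and by Shao, Wei \& Zhang on $\R^2$; we rely on the account of both works in \cite[Section 1]{SWZ}. In the latter result, stated as \cite[Theorem 1.4]{SWZ}, the lifespan is arbitrarily short, the initial density is compactly supported and small in $L^\infty$, and $\nabla\rho$ diverges along one trajectory. These data are smoother than those of Theorem \ref{thm:2}. In contrast, our perturbations are small in $C^1$, the background is arbitrary, and the singular trajectories have positive measure.

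We use no blow-up theorem, but we borrow several ideas. The amplitude system \eqref{eq:LOM} describes the classical waves of Kelvin and Craik--Criminale \cite{CC}. Iterating such waves along a trajectory is considered in \cite{FH}, and it underlies \cite{AB,CHX,SWZ}. The idea of amplifying a wave and then steering its vorticity back to zero comes from \cite{AB,CHX}. We keep track of volume fractions as in the theory of laminates \cite{CFM}. Runge-type approximation was used for Lagrangian controllability in \cite{GH}, and Baire's theorem for small-scale creation in \cite{AS}. The new ingredients are the controllability of the gradient along a trajectory by initial data (Proposition \ref{prop:control}), and a cascade that is stable under perturbations and loses only a summable fraction of the volume.

\subsection*{Plan of the paper}
Section \ref{sec:LOM} introduces a Leading Order Model, made of ordinary differential equations along a trajectory. Section \ref{sec:est} shows that it has unbounded orbits of finite total cost. Section \ref{sec:rem} realizes each step of such an orbit by an exact solution of \eqref{eq:Bk}. The theorems are proved in Section \ref{sec:proof}.

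\section{Derivation of the Leading Order Model}\label{sec:LOM}
A \emph{state} on a time interval is a continuous pair $J=(A,g)$, with $A$ a traceless $2\times2$ matrix and $g\in\R^2$, such that
\begin{equation}\label{eq:state}
\dot g=-A^Tg,\qquad \dot\omega=g_1,\qquad\text{where }\omega:=A_{12}-A_{21}.
\end{equation}
We denote by $\cJ$ the set of states on $[0,T]$, with the uniform topology. If $V$ is regular, then
\[
J_a(t):=(\nabla u,\nabla\rho)(t,X(t,a))
\]
is a state that depends continuously on $a$. The symmetric part $S$ of $A$ is unconstrained in \eqref{eq:state}. We act on it by adding short waves to the initial datum.

A \emph{wave} of $J$ is a pair
\[
W=(A_W,g_W)=\Big(\Omega\,\frac{w\otimes w^\perp}{|w|^2},\ -\Theta w^\perp\Big),
\]
where $w\ne0$ and the real amplitudes $\Omega,\Theta$ solve
\begin{equation}\label{eq:LOM}\tag{LOM}
\dot w=Aw,\qquad \dot\Omega=w_2\Theta,\qquad \dot\Theta=\frac{k}{|w|^2}\,\Omega,\qquad k:=w\cdot g.
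\end{equation}
Replacing $(w,\Theta)$ by $(\lambda w,\Theta/\lambda)$ leaves $W$ unchanged. We write $\Phi(t,s)$ for the propagator of $\dot w=Aw$. The propagator of the system for $(\Omega,\Theta)$ is called the \emph{transfer matrix}.

\begin{Lem}\label{lem:alg}
The quantity $k$ is constant in time. For every $\lambda\in\R$, $J+\lambda W$ is a state with vorticity $\omega+\lambda\Omega$, and $W$ is also a wave of $J+\lambda W$. The solutions of $\dot w'=(A+\lambda A_W)w'$ are
\begin{equation}\label{eq:shear}
w'(t)=\tilde w(t)+\lambda\,(w^\perp\cdot\tilde w)\Big(\int_0^t\frac{\Omega}{|w|^2}\Big)w(t),\qquad\text{where }\dot{\tilde w}=A\tilde w.
\end{equation}
\end{Lem}
\begin{proof}
Since $A$ is traceless, $w^\perp$ solves the same linear equation as $g$. Hence $k$ and $w^\perp\cdot\tilde w$ are constant. The other statements follow by differentiation, using $A_Ww=0$, $g_W\cdot w=0$, $A_W^Tg_W=0$ and $A_W^Tg=k\Omega|w|^{-2}w^\perp$.
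\end{proof}

For a datum $d=(w(0),\Omega(0),\Theta(0))$ with $|w(0)|=1$, let $W_d[J]$ be the corresponding wave of $J\in\cJ$. We call the continuous map $M_d:J\mapsto J+W_d[J]$ a \emph{move}. We write $\lambda d$ for the datum whose amplitudes are multiplied by $\lambda$. By Lemma \ref{lem:alg}, $M_d=(M_{d/n})^n$, so moves can be subdivided. For an open set $\cO\subset\cJ$, the set
\[
\Pre(\cO;\eps,\tau):=\Big\{J\in\cJ:\ M_dJ\in\cO\ \text{and}\ \sup_{[0,\tau]}|W_d[J]|<\eps\ \text{for some }d\Big\}
\]
is open.

Finally, for $N>0$ the \emph{rescaling}
\[
J^N(t)=(N^{-1}A,N^{-2}g)(T+t/N),\qquad t\in[-L,0],\quad L=NT,
\]
maps states to states and waves to waves.

\section{Estimates on the Leading Order Model}\label{sec:est}
The constant state $(0,e_2)$ represents heavy fluid at rest above light fluid, and its waves grow exponentially. A good state stays close to it during a long final window. In addition, its earlier history cannot offset this growth.

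\begin{Def}\label{def:good}
A state on $[-L,0]$ is \emph{$H$-good} if the following hold.
\begin{itemize}
\item[(G1)] $H^2<L<H^8$, and $|A(t)|+|g(t)|+|\Phi(t,0)|<H^8$ on $[-L,0]$.
\item[(G2)] $\int_{-H}^0|A|+\sup_{[-H,0]}(|A|+|g-e_2|)<H^{-1/4}$.
\item[(G3)] There is $t_0\in(-L,-H]$ with the following property. Whenever $w(-H)=(m,1)$ with $|m|\le\log H$, one has $w_2>\frac12$ on $[t_0,-H]$, and the transfer matrix between any two times of $[-L,t_0]$ has norm less than $\exp(H^{0.9})$.
\end{itemize}
We denote by $\cG(H)$ the set of $J\in\cJ$ such that some rescaling $J^N$ is $H$-good. It is open.
\end{Def}

The two main statements of this section are the following.

\begin{Prop}[Cascade]\label{prop:cascade}
Let $0<T\le1$, let $H$ be large enough depending on $T$, and set $H'=\exp(0.15\sqrt H)$. From every $J\in\cG(H)$, three consecutive moves lead to states $J_1,J_2,J_3$ such that:
\begin{itemize}
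\item[(a)] each of the three waves has size less than $1/H$ on $[0,T-T/H]$;
\item[(b)] $J_1$ satisfies $\min(|\omega|,|g_1|,|g_2|)>H$ at time $T$;
\item[(c)] $J_3\in\cG(H')$, and its vorticity satisfies $\int_0^{T-T/H'}|\omega|\,dt>H$.
\end{itemize}
\end{Prop}

\begin{Prop}[Controllability]\label{prop:control}
Let $\bar J$ be a state on $[0,\bar T]$ and $\delta>0$. There is $T_0>0$ such that, for every $T\le T_0$ and all large $H$, finitely many moves take $\bar J|_{[0,T]}$ into $\cG(H)$. All the states along the way satisfy $|J(0)-\bar J(0)|<\delta$.
\end{Prop}

\subsection{Three waves on the unstable equilibrium}
A \emph{model} is a state $J^*$ on $(-\infty,0]$ with $|J^*-(0,e_2)|\le Ce^{\gamma t}$ for some $C,\gamma>0$. Given $m\in\R$, it has a unique solution $w$ with $w(-\infty)=(m,1)$, and then $k=1$. As $t\to-\infty$, the amplitude system converges exponentially to $\dot\Omega=\Theta$, $\dot\Theta=\Omega/(1+m^2)$. It therefore has, up to a factor, a unique solution that tends to zero at $-\infty$. This solution decays exponentially, and $\Omega/\Theta\to\sqrt{1+m^2}$. We call it the \emph{unstable wave of slope $m$}. Adding it to $J^*$ gives another model.

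For any wave, the ratio $r=\Omega/\Theta$ solves
\begin{equation}\label{eq:ric}
\dot r=w_2-kr^2/|w|^2.
\end{equation}
We look for an unstable wave whose vorticity has a double zero at $t=0$.

\begin{Lem}\label{lem:model}
Let $J_0^*=(0,e_2)$. There are a closed disc $Q\subset(0,1)\times(0,\infty)$, a time $t_1\in(-1,0)$ and unstable waves $W_j^*$ of $J_{j-1}^*$, $j=1,2,3$, where $J_j^*=J_{j-1}^*+W_j^*$, with the following properties. The waves have fixed slopes, depend continuously on $(\alpha,\beta)\in Q$, and have $\Theta(0)\ne0$. The state $J_1^*$ has $\omega(0)=-\alpha$ and $g(0)=(-\alpha,1)$. The wave $W_3^*$ satisfies:
\begin{itemize}
\item[(i)] $\Theta(0)=1$, $\Theta>0$ on $(-\infty,0]$, $\Omega>0$ on $(-\infty,t_1]$, and $\dot w_2>0$ on $[t_1,0]$;
\item[(ii)] the map $(\alpha,\beta)\mapsto(\Omega(0),w_2(0))$ does not vanish on $\de Q$ and has nonzero degree about the origin.
\end{itemize}
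\end{Lem}
\begin{proof}
\emph{The first two waves.} Let $W_1^*$ have $w=e_2$ and $\Omega=\Theta=-\alpha e^t$. Then $J_1^*$ has $A=\alpha e^te_2\otimes e_1$ and $g=(-\alpha e^t,1)$.

Let $W_2^*$ have slope $-1$, so that $w=(-1,1-\alpha e^t)$. We take its amplitudes to be $\beta(\Omega_\circ,\Theta_\circ)(t+\log\alpha)$, where $(\Omega_\circ,\Theta_\circ)$ is a fixed positive decaying solution on $(-\infty,0]$ of
\[
\dot\Omega_\circ=\varrho\,\Theta_\circ,\qquad\dot\Theta_\circ=\frac{\Omega_\circ}{1+\varrho^2},\qquad\varrho=1-e^t.
\]
The vorticity of $J_2^*$ is then $\omega(t)=\varpi_\beta(t+\log\alpha)$, where $\varpi_\beta=\beta\Omega_\circ-e^t$. We have $\dot\varpi_\beta=e^t(\beta f-1)$ with $f=e^{-t}\varrho\,\Theta_\circ$.

The ratio $r_\circ=\Omega_\circ/\Theta_\circ$ tends to $\sqrt2$ at $-\infty$, and by \eqref{eq:ric} it decreases wherever it exceeds $\sqrt2$. Hence $r_\circ\le\sqrt2$. Using $1+\varrho^2\ge2\varrho$ we obtain
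\[
\frac{\dot f}{f}=\frac{r_\circ}{1+\varrho^2}-\frac1\varrho\le\frac1{\sqrt2}-1<0.
\]
So $f$ decreases from $+\infty$ to $0$ on $(-\infty,0)$. Consequently $\varpi_\beta$ has exactly one critical point there, and it is a nondegenerate maximum. The maximal value is continuous in $\beta$, tends to $0$ as $\beta\to0$, and tends to $\infty$ as $\beta\to\infty$. Choose $\beta_*$ for which it equals $1$, and let $\log\alpha_*$ be the point where it is attained.

The map $\Psi(\alpha,\beta)=(1-\omega(0),-\dot\omega(0))$ vanishes at $(\alpha_*,\beta_*)$. Its Jacobian there is $\pm\Omega_\circ\ddot\varpi_{\beta_*}/\alpha_*\ne0$, evaluated at $\log\alpha_*$. We can therefore choose $t_1$, a small disc $Q$ centered at $(\alpha_*,\beta_*)$ and $c_1>0$ such that $\Psi$ has degree $\pm1$ on $Q$ and, for all parameters in $Q$,
\begin{equation}\label{eq:om}
\ddot\omega\le-c_1\ \text{ on }[t_1,0],\qquad \omega\le1-c_1\ \text{ on }(-\infty,t_1].
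\end{equation}

\emph{The third wave.} On $J_2^*$, let $w^0=-g^\perp$ and $w^1$ be the solutions of $\dot w=Aw$ with limits $e_1$ and $e_2$ at $-\infty$. Consider the unstable wave with $w=w^0+\eps w^1$, $\eps>0$. Then $k=\eps$, $w_2^0=-\dot\omega$ and $r(-\infty)=r_\eps:=\sqrt{1+\eps^2}$.

Set $\Delta=r-r_\eps+\omega$. By \eqref{eq:ric}, as long as $|\Delta|\le1$,
\[
\dot\Delta=\eps\Big(w_2^1-\frac{r^2}{|w|^2}\Big)=-\eps\,\frac{2r_\eps+\Delta}{r_\eps^2}\,\Delta+O(\eps e^{\gamma t}).
\]
The first term is damping and $\Delta(-\infty)=0$, so $|\Delta|\le C\eps$ on $(-\infty,0]$. In particular $\Theta$ never vanishes. Uniformly on $Q$,
\[
r=1-\omega+O(\eps),\qquad w_2=-\dot\omega+O(\eps),\qquad\dot w_2=-\ddot\omega+O(\eps).
\]
For a small fixed $\eps$, (i) and (ii) follow from \eqref{eq:om} and the degree of $\Psi$. The slope is $1/\eps$. Normalizing $w(-\infty)=(1/\eps,1)$ multiplies $w$ and $r$ by a positive constant, which changes neither the signs nor the degree.
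\end{proof}

\subsection{Unstable waves on a good state}
Let $J$ be an $H$-good state on $[-L,0]$. In this subsection and the next one, the constants and the symbol $o(1)$, taken as $H\to\infty$, are uniform in $J$ and in $(\alpha,\beta)\in Q$. We say that a state $J'$ on $[-L,0]$ \emph{shadows} a model $J^*$ if, for some $C,\gamma>0$,
\[
|J'-J|\le Ce^{\gamma\max(t,-H)}\ \text{ on }[-L,0],\qquad \sup_{[-H,0]}|J'-J^*|=o(1).
\]
By (G2), $J$ shadows $J_0^*$.

\begin{Lem}\label{lem:shadow}
Let $J'$ shadow $J^*$. Let $W^*$ be an unstable wave of $J^*$ with fixed slope $m$ and $\Theta^*(0)\ne0$. For large $H$ there is a unique wave $W$ of $J'$ with
\[
w(-H)=(m,1),\qquad\Omega(t_0)=0,\qquad\Theta(0)=\Theta^*(0).
\]
It depends continuously on $J'$ and $\Theta^*(0)$, and $(w,\Omega,\Theta)=(w^*,\Omega^*,\Theta^*)+o(1)$ uniformly on $[-H,0]$. For some $\gamma'>0$,
\begin{equation}\label{eq:cheap}
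|\Omega|+|\Theta|+|W|\le Ce^{\gamma'\max(t,-H)}\quad\text{on }[-L,0].
\end{equation}
In particular, $J'+W$ shadows $J^*+W^*$.
\end{Lem}
\begin{proof}
By (G1) and Duhamel's formula, on $[-L,-H]$ the vector $w$ differs by at most $H^Ce^{-\gamma H}$ from the corresponding vector for $J$. Moreover $H^{-C}\le|w|\le H^C$ and $k=1+o(1)$. A second application of Duhamel's formula shows that (G3) holds for $J'$, with $\frac13$ in place of $\frac12$ and with twice the bound on the transfer matrix.

For $R<H$ we have $\int_{-H}^{-R}|A'|\le H^{-1/4}+Ce^{-\gamma R}$. This gives $w=w^*+o(1)$ on $[-H,0]$. It also shows that, given a small $\eta>0$, there is $R=R(\eta)$ such that $|w-(m,1)|\le\eta$ on $[-H,-R]$ for large $H$.

Start from $\Omega(t_0)=0$, $\Theta(t_0)=1$. On $[t_0,-R]$ both $w_2$ and $k$ are positive, so $\Omega$ and $\Theta$ are nonnegative and nondecreasing. On $[-H,-R]$, the coefficients of \eqref{eq:ric} are within $O(\eta)$ of those of $\dot r=1-r^2/(1+m^2)$. Because of the quadratic damping, there is $C_\eta$ such that, whatever the value of $r(-H)\ge0$,
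\begin{equation}\label{eq:r}
r=\sqrt{1+m^2}+O(\eta)\quad\text{on }[-H+C_\eta,-R].
\end{equation}
Fix one small $\eta$ and the corresponding $R$. Then $\dot\Theta/\Theta=kr/|w|^2$ is bounded below by a positive constant $\gamma''$ on the interval in \eqref{eq:r}. Together with monotonicity, this gives
\[
\Omega+\Theta\le Ce^{\gamma''\max(t,-H)}\,\Theta(-R)\quad\text{on }[t_0,-R].
\]
On $[-L,t_0]$ we lose at most a factor $2\exp(H^{0.9})$, and passing from the amplitudes to $W$ costs a factor $H^C$. Both losses are absorbed by decreasing $\gamma''$.

Next, apply \eqref{eq:r} with an arbitrarily small $\eta'$ and a large $R'$. The forward flow of \eqref{eq:ric} on $[-R',-R]$ does not increase distances between nonnegative solutions. Hence $r(-R)=r^*(-R)+O(\eta')+o(1)$, and so $r(-R)=r^*(-R)+o(1)$. By continuous dependence, $(\Omega,\Theta)/\Theta(-R)$ converges to $(\Omega^*,\Theta^*)/\Theta^*(-R)$ on compact intervals. Since $\Theta^*(0)\ne0$, we may normalize at $t=0$. The exponential bound makes the convergence uniform on $[-H,0]$.
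\end{proof}

\subsection{Proof of Proposition \ref{prop:cascade}}
We work with the $H$-good rescaling of $J$, for which $H^2<NT<H^8$. We set
\[
\Lambda=e^{\sqrt H},\qquad\text{so that}\qquad H'=\Lambda^{0.15}.
\]
Every fixed power of $H$ is a power of $\log\Lambda$.

\smallskip
\emph{Step 1: choice of the waves.} Apply Lemma \ref{lem:shadow} three times, to the waves of Lemma \ref{lem:model}. We obtain $J_1=J+W_1$, $J_2=J_1+W_2$ and a wave $W$ of $J_2$, all continuous in $(\alpha,\beta)\in Q$. By Lemma \ref{lem:model}(ii) and the stability of the degree, we can fix the parameters so that $W$ has
\[
\Omega(0)=w_2(0)=0.
\]
On $[t_1,0]$, Lemma \ref{lem:model}(i) gives $\Theta\sim1$ and $\dot w_2=(A_2w)_2\sim1$. Therefore $-w_2\sim|t|$ and $\Omega\sim t^2$ there. Put
\[
D(t)=\int_t^0\frac{\Omega}{|w|^2}=\frac{\Theta(0)-\Theta(t)}k,\qquad s(t)=\min(|t|,1).
\]
Then $D\sim|t|^3$ on $[t_1,0]$. Since $\Theta^*$ increases on $(-\infty,t_1]$, Lemma \ref{lem:shadow} gives $o(1)\le\Theta\le\Theta(t_1)+o(1)$ on $[-L,t_1]$. So $D\sim1$ on that interval.

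We now multiply $w$, $\Omega$ and $\Theta$ by constants of modulus $\sim1$, so that $w(0)=e_1$ and $\Theta(0)=-1$. Then $W(0)=(0,e_2)$, and
\begin{equation}\label{eq:W}
|w_2|\sim|t|,\quad|\Omega|\sim t^2\ \text{ on }[t_1,0],\qquad |D|\sim s^3,\quad H^{-C}\le|w|\le H^C\ \text{ on }[-L,0].
\end{equation}
We define $J_3=J_2+\Lambda W$.

\smallskip
\emph{Step 2: proof of (a), (b) and the integral bound.} In the original time, the window $[-H,0]$ has length $H/N<T/H$. Before it, by \eqref{eq:cheap}, each of the three waves has size at most $CN^2\Lambda e^{-\gamma'H}<1/H$. This is (a).

In the original variables, $J_1$ has $\omega(T)=N(-\alpha+o(1))$ and $g(T)=N^2((-\alpha,1)+o(1))$. Since $N>H^2$, this gives (b).

The integral $\int|\omega|\,dt$ is invariant under rescaling. For $J_3$ it is at least $\Lambda/C-C>H$ on $[t_1,t_1/2]$. In the original time this interval ends before $T-T/H'$, because $N<H^8/T$.

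\smallskip
\emph{Step 3: $J_3$ is good.} We rescale once more by the factor $\sqrt\Lambda$. We check Definition \ref{def:good} in the present time variable, in which the new window is $[-\Lambda^{-0.35},0]$.

By \eqref{eq:shear}, the solution of $\dot w'=A_3w'$ with $w'(0)=v$ is
\begin{equation}\label{eq:wp}
w'=\tilde w-\Lambda v_2Dw,\qquad\text{where }\dot{\tilde w}=A_2\tilde w,\quad\tilde w(0)=v,\quad|\tilde w|\le H^C|v|.
\end{equation}
So $J_3$ and its propagator $\Phi(t,0)$ are bounded by $\Lambda H^C$. The new interval has length $\sqrt\Lambda L$. Since $H'^2=\Lambda^{0.3}$ and $H'^8=\Lambda^{1.2}$, (G1) follows.

On $[t_1,0]$ we have $|A_3|\le C+C\Lambda t^2$ and $|g_3-\Lambda e_2|\le C+C\Lambda|t|$, where $g_3$ denotes here the second entry of $J_3=(A_3,g_3)$. On the new window this gives
\[
\int|A_3|\le C\Lambda^{-0.05},\qquad\Lambda^{-1/2}|A_3|\le C\Lambda^{-0.2},\qquad|\Lambda^{-1}g_3-e_2|\le C\Lambda^{-0.35}.
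\]
Since $\Lambda^{-0.05}=H'^{-1/3}$, (G2) follows.

For (G3), let $w'(-\Lambda^{-0.35})=(m,1)$ with $|m|\le\log H'$. Then $v=w'(0)=(m,1)+o(1)$, and the constant $k'=v\cdot g_3(0)$ is $O(\Lambda)$. We take the new time $t_0$ to be $-\Lambda^{-0.26}$ in the present variable. For $|t|\le\Lambda^{-0.26}$, \eqref{eq:W} and \eqref{eq:wp} give
\[
w_2'=v_2+O(|t||v|)+O(\Lambda t^4)=1+o(1).
\]
For $t\le-\Lambda^{-0.26}$ we have $\Lambda s^3\ge\Lambda^{0.22}$, so the second term of \eqref{eq:wp} dominates and
\[
H^{-C}\Lambda s^3\le|w'|\le H^C\Lambda s^3.
\]
The amplitudes associated with $w'$ then satisfy
\[
|\dot\Omega'|\le H^C\Lambda s^3|\Theta'|,\qquad|\dot\Theta'|\le H^C\Lambda^{-1}s^{-6}|\Omega'|.
\]
Thus $E=|\Omega'|+\Lambda s^{9/2}|\Theta'|$ obeys $|\dot E|\le H^Cs^{-3/2}E$. The integral of $s^{-3/2}$ over $[-L,-\Lambda^{-0.26}]$ is at most $2\Lambda^{0.13}+L$. The rescaled transfer matrix is therefore bounded by $\Lambda^C\exp(H^C\Lambda^{0.13})$. This is less than $\exp(\Lambda^{0.135})=\exp(H'^{0.9})$, which proves (G3) and (c). \qed

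\subsection{Density of waves}
We return to states on $[0,T]$. The linear map $J\mapsto(S,\omega(0),g(0))$ is a homeomorphism from $\cJ$ onto the Banach space
\[
\mathcal B=C([0,T];\mathrm{Sym}_0)\times\R\times\R^2,
\]
where $\mathrm{Sym}_0$ denotes the symmetric traceless matrices. Indeed, \eqref{eq:state} reads $\dot g=-Sg-\frac\omega2g^\perp$, $\dot\omega=g_1$, and this system is globally solvable. We identify $\cJ$ with $\mathcal B$, and we regard waves as vectors of $\mathcal B$ through the same linear map.

If $g(0)\ne0$, we write $g=e^\ell(\sin\varphi,\cos\varphi)$ and $\psi=g^\perp\cdot Sg/|g|^2$. Then
\begin{equation}\label{eq:polar}
\dot\varphi=\psi+\frac\omega2,\qquad\dot\omega=e^\ell\sin\varphi,\qquad\dot\ell=-\frac{g\cdot Sg}{|g|^2},\qquad|S|^2=\dot\ell^2+\psi^2.
\end{equation}
Such a state is determined by $(\omega(0),g(0))$ and the two free functions $(\dot\ell,\psi)$. Equivalently, it is determined by $\omega(0)$ and the two free $C^1$ functions $(\ell,\varphi)$.

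\begin{Lem}\label{lem:dense}
If $g(0)\ne0$ and $\psi>0$ on $[0,T]$, then the waves of $J$ span a dense subspace of $\mathcal B$.
\end{Lem}
\begin{proof}
Let $b$ solve $\dot b=Ab$ with $b(0)=g(0)$. For $z\in\mathbb C$ set $w=b+zg^\perp$. Then $\dot w=Aw$ and $k=|g(0)|^2$. With the bilinear dot product,
\[
w\cdot w=|g|^2(z-\zeta)(z-\bar\zeta),\qquad\zeta(t)=\frac{-b\cdot g^\perp+ik}{|g|^2},\qquad\frac d{dt}\operatorname{Re}\zeta=-\frac{2k\psi}{|g|^2}<0.
\]
So $\zeta$ is an embedded $C^1$ arc in the upper half-plane. For an interval $I$ let $\Gamma(I)=\zeta(I)\cup\bar\zeta(I)$. We replace $|w|^2$ by $w\cdot w$ in \eqref{eq:LOM}. The transfer matrices within $I$ are then holomorphic in $z\notin\Gamma(I)$.

Consider a continuous functional on $\mathcal B$ that annihilates all waves. Its value on a wave can be written as
\begin{equation}\label{eq:ann}
\int_{[0,T]}\Omega\,d\nu+n_0\Omega(0)+\Theta(0)\,n\cdot w(0)=0,\qquad d\nu=\frac{w\cdot d\mu\,w}{w\cdot w},
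\end{equation}
where $\mu$ is a finite $\mathrm{Sym}_0$-valued measure, $n_0\in\R$ and $n\in\R^2$. We must show that $\mu$, $n_0$ and $n$ vanish.

Define $\lambda_1(t,z)$ and $\lambda_2(t,z)$ by requiring that all solutions of the amplitude system satisfy
\begin{equation}\label{eq:future}
\lambda_1\Omega(t)+\lambda_2\Theta(t)=\int_{(t,T]}\Omega\,d\nu.
\end{equation}
This formula is holomorphic off $\Gamma([t,T])$. For real $z$, \eqref{eq:ann} gives a second formula,
\begin{equation}\label{eq:past}
\lambda_1\Omega(t)+\lambda_2\Theta(t)=-\int_{[0,t]}\Omega\,d\nu-n_0\Omega(0)-\Theta(0)\,n\cdot w(0),
\end{equation}
which is holomorphic off $\Gamma([0,t])$. The complement of $\Gamma([0,T])$ is connected, so the two formulas agree there. Hence $\lambda_1(t,\cdot)$ and $\lambda_2(t,\cdot)$ extend holomorphically to $\mathbb C\setminus\{\zeta(t),\bar\zeta(t)\}$.

We claim that these two singularities are removable for almost every $t$. For almost every $t$ we have $|\mu|([t-h,t+h])\le C_th$ for all $h>0$. Fix such a $t$, and let $\eta=|z-\zeta(t)|$ be small. Since $\operatorname{Re}\zeta$ is monotone with nonvanishing derivative, on at least one of the intervals $[0,t]$ and $[t,T]$ we have
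\[
|w\cdot w|(s)\ge C^{-1}(\eta+|s-t|).
\]
On that interval, $E=|\Theta|+(\eta+|s-t|)^{-1/2}|\Omega|$ grows away from $t$ at a rate at most $C(\eta+|s-t|)^{-1/2}$, which is integrable. Unit data at time $t$ therefore give $|\Omega|+|\Theta|\le C\eta^{-1/2}$ there. Using \eqref{eq:past} or \eqref{eq:future} accordingly, we get
\[
|\lambda_1|+|\lambda_2|\le C\eta^{-1/2}\Big(1+\int\frac{d|\mu|(s)}{\eta+|s-t|}\Big)\le C\eta^{-1/2}|\log\eta|=o(\eta^{-1}).
\]
This proves the claim at $\zeta(t)$, and it follows at $\bar\zeta(t)$ by conjugation.

As $z\to\infty$, the pair $(\Omega,z\Theta)$ solves a system with bounded coefficients. So $\lambda_1=O(1)$ and $\lambda_2=O(|z|)$. By Liouville's theorem, $\lambda_1=\lambda_1(t)$ is independent of $z$ and $\lambda_2$ is affine in $z$. By right-continuity in $t$ for real $z$, this holds for every $t$. Let $\|\lambda_2\|$ be the size of the two coefficients of $\lambda_2$.

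Differentiating \eqref{eq:future} in $t$ gives, as measures on $(0,T]$,
\[
d\lambda_2=-w_2\lambda_1\,dt,\qquad w\cdot(d\mu+\mathrm{Id}\,d\lambda_1)\,w=-k\lambda_2\,dt.
\]
The second identity holds for all real $z$, so it determines the symmetric matrix $d\mu+\mathrm{Id}\,d\lambda_1$. Since $\mu$ is traceless, we obtain $|d\mu|+|d\lambda_1|\le C\|\lambda_2\|\,dt$. As $\lambda_1(T)=\lambda_2(T)=0$, Gr\"onwall's lemma gives $\lambda_1=\lambda_2=0$. Hence $\mu=0$ on $(0,T]$.

The functional now depends only on $W(0)$. The values $W(0)$ span all pairs consisting of a traceless matrix and a vector, so the functional is zero.
\end{proof}

\subsection{Proof of Proposition \ref{prop:control}}
\emph{Step 1: an open connected set of states.} One arbitrarily small move produces a state $J_0$ on $[0,\bar T]$ with $g(0)\ne0$ and $\psi(0)\ne0$. To see this, take $w(0)\perp\bar g(0)$ and choose $\Theta(0)$ so that the new $g(0)$ is nonzero. Then $\Omega(0)$ shifts $\psi(0)$ by $-\Omega(0)/2$.

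The reflection $x\mapsto-x$ preserves states, moves and $\cG(H)$, and it changes the sign of $\psi$. So we may assume $\psi(0)>0$. Choose $T_0$ such that $\psi>0$ on $[0,T_0]$, and let $T\le T_0$. Let $\mathcal D$ be an open ball centered at $J_0(0)$, contained in the $\delta$-ball centered at $\bar J(0)$, on which $g\ne0$ and $\psi>0$. Set
\[
\cU=\{J\in\cJ:\ J(0)\in\mathcal D,\ \psi>0\text{ on }[0,T]\}.
\]
This set is open and contains $J_0$. It is path connected. Indeed, we can deform the free functions $(\dot\ell,\psi)$ linearly to their initial values, and then move $J(0)$ within $\mathcal D$.

\smallskip
\emph{Step 2: the reachable states are dense in $\cU$.} Let $\mathcal R\subset\mathcal B$ be the closure of the set of states reached from $J_0$ by finitely many moves with all intermediate states in $\cU$. If $J\in\mathcal R\cap\cU$ and $M_dJ\in\cU$, then $M_dJ\in\mathcal R$ by continuity.

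Suppose that a closed ball $\mathcal K\subset\cU$ with center $Y$ meets $\mathcal R$. We claim that $Y\in\mathcal R$. Let $F(J)=\|J-Y\|$. By Ekeland's principle \cite{Ek} on the complete metric space $\mathcal R\cap\mathcal K$, there is $J$ in this space such that
\begin{equation}\label{eq:ek}
F(J')\ge F(J)-\tfrac12\|J'-J\|\qquad\text{for all }J'\in\mathcal R\cap\mathcal K.
\end{equation}
Assume $J\ne Y$. Lemma \ref{lem:dense} provides a finite sum $Z=\sum_{j=1}^nW_{d_j}[J]$ with $\|Z-(Y-J)\|\le F(J)/4$. For small $\lambda>0$, the state
\[
J'=M_{\lambda d_n}\cdots M_{\lambda d_1}J=J+\lambda Z+o(\lambda)
\]
belongs to $\mathcal R$. It satisfies $F(J')\le(1-\frac34\lambda)F(J)+o(\lambda)$, so it lies in $\mathcal K$, and $\|J'-J\|\le\frac54\lambda F(J)+o(\lambda)$. This contradicts \eqref{eq:ek} and proves the claim.

The claim shows that $\mathcal R\cap\cU$ is open. It is also nonempty and closed in $\cU$, so $\cU\subset\mathcal R$. Since $\cG(H)$ is open, it remains to show that $\cU\cap\cG(H)\ne\emptyset$.

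\smallskip
\emph{Step 3: a good state in $\cU$.} Choose a smooth $\ell^\sharp$ with the same $\ell(0),\dot\ell(0)$ as $J_0$ and with $\ell^\sharp(T)=0$. Keep the value $\omega(0)$ of $J_0$. By \eqref{eq:polar}, $|\omega|\le C_0$ for every choice of $\varphi$, where $C_0>0$.

Choose a smooth $\varphi$ with the same $\varphi(0),\dot\varphi(0)$ as $J_0$, as follows. Its derivative increases to a value above $C_0$ in a time so short that $\psi$ stays positive. Afterwards it remains above $C_0$, and $\varphi(T)\in2\pi\mathbb Z$. This defines a state $J^\sharp\in\cU$.

Let $H=\Lambda^{0.15}$ with $\Lambda$ large, and let $\tau=\Lambda^{-0.35}$. Take a smooth nondecreasing $\chi$ with $\chi=0$ before $T-\tau-\Lambda^{-1/2}$, $\chi=1$ after $T-\tau$, and $\dot\chi\le C\Lambda^{1/2}$. Let $J$ be the state with the same $\omega(0)$ and $\varphi$ as $J^\sharp$, and with
\[
\ell=\ell^\sharp+\chi\log\Lambda.
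\]
Where $\chi\ne0$ we have $-C\tau\le\sin\varphi\le0$. Hence $0\le\omega^\sharp-\omega\le C\Lambda\tau^2$. In particular $\psi\ge\psi^\sharp>0$, so $J\in\cU$. By \eqref{eq:polar},
\[
|A|\le C\Lambda^{1/2}\log\Lambda,\qquad|g|\le C\Lambda,\qquad\int_0^T|A|\le\log\Lambda+C,
\]
while on $[T-\tau,T]$ we have $|A|\le C\Lambda^{0.3}$ and $|\Lambda^{-1}g-e_2|\le C\tau$. These bounds give (G1) and (G2) for $N=\sqrt\Lambda$.

We take $t_0=-H$ in (G3). For any constant $\sigma>0$, the quantity $E=|\Omega|+\sigma^{-1}|w||\Theta|$ satisfies $|\dot E|\le(|A|+\sigma+|g|/\sigma)E$. We use $\sigma=1$ before $\chi$ rises, and $\sigma=\sqrt\Lambda$ while it rises. Since $\Lambda^{-C}\le|w|\le\Lambda^C$, the transfer matrices on $[0,T-\tau]$ are bounded by $\Lambda^C<\exp(H^{0.9})$. Thus $J\in\cG(H)$. \qed

\section{Remainder estimates}\label{sec:rem}
We now realize moves by exact solutions. The waves need not be small, because the frequency is chosen last.

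\begin{Prop}\label{prop:rem}
Let $V$ be regular on $[0,T]$, and let $h$ be smooth, $1$-periodic and of mean zero. Let $\chi_i\in C_c^\infty(\R^2;[0,1])$ be finitely many functions with disjoint supports, and let $d_i$ be wave data with directions $v_i$. For large $K$ there is a regular solution $V^K$ on the whole interval $[0,T]$ such that, as $K\to\infty$,
\begin{gather}
J_a^K=J_a+\sum_i\chi_i(a)\,h(Kv_i^\perp\cdot a)\,W_{d_i}[J_a]+o(1)\quad\text{uniformly in }t\text{ and }a,\label{eq:jets}\\
\sup_t\big(\|V^K-V\|_{L^2\cap L^\infty}+\|X^K-X\|_{L^\infty}\big)=O(K^{-1}).\label{eq:low}
\end{gather}
The difference $f=V^K(0)-V(0)$ is supported in the union of the supports of the $\chi_i$. With an absolute constant $C$,
\begin{equation}\label{eq:data}
K\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty}+K^{-1}\|\nabla^2f\|_{L^\infty}\le C\|h\|_{C^1}\max_i|W_{d_i}(0)|+o(1).
\end{equation}
\end{Prop}
\begin{proof}
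The transported supports stay at positive distance from each other. It therefore suffices to describe one wave, and we drop the index $i$.

\emph{Approximate solution.} Let $D_t=\de_t+u\cdot\nabla$. Define $\phi$ by $\phi(t,X(t,a))=v^\perp\cdot a$. We regard the solution $(w,\Omega,\Theta)$ of \eqref{eq:LOM} along $J_a$ as a function of $(t,X(t,a))$, and we multiply its amplitudes by $\chi(a)$. Then $\nabla\phi=w^\perp$.

Let $h_1,h_2$ be periodic of mean zero with $h_1'=h$ and $h_2'=h_1$. All profiles are evaluated at $K\phi$. With $b=\Omega/|w|^2$, set
\[
\tilde u=-K^{-2}\nabla^\perp(b\,h_2)=K^{-1}b\,h_1w-K^{-2}h_2\nabla^\perp b,\qquad\tilde\theta=-K^{-1}\Theta h_1,
\]
and $V^{\rm app}=V+(\tilde u,\tilde\theta)$. Then $\Div\tilde u=0$ and
\begin{equation}\label{eq:grad}
(\nabla\tilde u,\nabla\tilde\theta)=h\,(b\,w\otimes w^\perp,-\Theta w^\perp)+O(K^{-1}).
\end{equation}
Since $w\cdot\nabla\phi=0$, the terms $\tilde u\cdot\nabla\tilde u$ and $\tilde u\cdot\nabla\tilde\theta$ are $O(K^{-2})$. Since $D_t\phi=0$, the other terms of the residual are
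\begin{align*}
D_t\tilde\theta+\tilde u\cdot\nabla\rho&=K^{-1}h_1\,[\,b\,w\cdot\nabla\rho-D_t\Theta\,]+O(K^{-2}),\\
D_t\tilde u+\tilde u\cdot\nabla u+\tilde\theta e_2&=K^{-1}h_1\,[\,D_t(bw)+b(\nabla u)w-\Theta e_2\,]+O(K^{-2}).
\end{align*}
The first bracket vanishes by \eqref{eq:LOM}. The scalar product of the second bracket with $w$ is $D_t\Omega-w_2\Theta=0$. So this bracket equals $\pi\nabla\phi$ for a smooth compactly supported $\pi$, and
\[
K^{-1}h_1\pi\nabla\phi=\nabla(K^{-2}h_2\pi)+O(K^{-2}).
\]
Thus $V^{\rm app}$ solves \eqref{eq:Bk} up to a residual $(f_1,f_2)=O(K^{-2})$ supported in a fixed compact set. Moreover $\|\nabla V^{\rm app}\|_{L^\infty}\le C$ and $\|V^{\rm app}\|_{H^8}\le CK^7$.

\emph{Exact solution.} Let $V^K$ be the regular solution with datum $V^{\rm app}(0)$. Then \eqref{eq:data} follows from the formulas for $\tilde u$ and $\tilde\theta$. The remainder $V_r=(u_r,\theta_r)=V^K-V^{\rm app}$ vanishes initially and satisfies
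\begin{align*}
\de_tu_r+u^K\cdot\nabla u_r+u_r\cdot\nabla u^{\rm app}+\nabla p_r&=-\theta_re_2-f_1,\\
\de_t\theta_r+u^K\cdot\nabla\theta_r+u_r\cdot\nabla\rho^{\rm app}&=-f_2,\\
-\Delta p_r&=\Div\big(u_r\cdot\nabla(u^K+u^{\rm app})+\theta_re_2+f_1\big).
\end{align*}
Consider the maximal time interval on which $\|\nabla V_r\|_{L^\infty}\le1$. There, the Calder\'on--Zygmund estimate for $\nabla p_r$ and Gr\"onwall's lemma give $\|V_r\|_{L^2\cap L^4}\le CK^{-2}$. Estimate \eqref{eq:Hs} gives $\|V_r\|_{H^8}\le CK^7$. By the Gagliardo--Nirenberg inequalities,
\[
\|\nabla V_r\|_{L^\infty}\le C\|V_r\|_{L^4}^{4/5}\|V_r\|_{H^8}^{1/5}\le CK^{-1/5},\qquad\|V_r\|_{L^\infty}\le C\|V_r\|_{L^4}^{2/3}\|\nabla V_r\|_{L^\infty}^{1/3}\le CK^{-4/3}.
\]
For large $K$ the bootstrap closes, so $V^K$ is regular on $[0,T]$. Since $u$ is Lipschitz, \eqref{eq:low} follows.

\emph{Particles keep their phase.} For labels $a$ near the support of $\chi$,
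\[
\frac d{dt}\phi(t,X^K(t,a))=(\tilde u+u_r)\cdot\nabla\phi=O(K^{-4/3}).
\]
Hence $K\phi(t,X^K(t,a))=Kv^\perp\cdot a+o(1)$. By \eqref{eq:low}, the trajectories of the other labels do not meet the wave. Evaluating \eqref{eq:grad} along $X^K$ gives \eqref{eq:jets}.
\end{proof}

With an asymmetric profile $h$, a move is performed on all but a small fraction of the labels.

\begin{Lem}\label{lem:lam}
Let $V$ be regular on $[0,T]$, let $U\subset\R^2$ be nonempty, bounded and open, and let $0<p\le\frac12$. Assume that $J_a\in\Pre(\cO;\eps,\tau)$ for all $a\in U$. For every large $K$ there are a regular solution $V'$ on $[0,T]$ satisfying \eqref{eq:low} and an open set $U'\subset U$ such that
\[
|U'|\ge(1-p)|U|,\qquad J_a'\in\cO\ \text{ for all }a\in U'.
\]
Moreover $f=V'(0)-V(0)\in C_c^\infty(U)$, and with an absolute constant $C$,
\begin{equation}\label{eq:step}
K\|f\|_{L^\infty}+K^{-1}\|\nabla^2f\|_{L^\infty}+\sup_{t\le\tau}\Big(\|\nabla V'-\nabla V\|_{L^\infty}+\sup_a|J_a'-J_a|\Big)\le C\eps p^{-2}.
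\end{equation}
\end{Lem}
\begin{proof}
A datum $d$ that witnesses $J_a\in\Pre(\cO;\eps,\tau)$ also works for all nearby labels. By Vitali's theorem, there are finitely many disjoint closed squares in $U$, filling a fraction at least $1-p/4$ of it, on each of which a single datum $d_i$ works. Let $\chi_i$ be supported in the $i$-th square and equal to $1$ on a concentric square that fills a fraction $1-p/4$ of it.

Choose $h$ of mean zero, equal to $1$ on an interval of length $1-p/4$, with $\|h\|_{C^1}\le Cp^{-2}$. Apply Proposition \ref{prop:rem}. Let $U'$ be the interior of the set where $\chi_i(a)=h(Kv_i^\perp\cdot a)=1$ for some $i$. Since $(1-p/4)^3>1-p$, we have $|U'|\ge(1-p)|U|$ for large $K$.

As $a$ ranges over the $i$-th square, the states $M_{d_i}J_a$ form a compact subset of $\cO$. So \eqref{eq:jets} gives $J_a'\in\cO$ on $U'$ for large $K$. Finally, \eqref{eq:step} follows from \eqref{eq:jets}--\eqref{eq:data} and the uniform continuity of $\nabla V$.
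\end{proof}

\section{Proof of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}}\label{sec:proof}
Let $a_0$ be the center of $B$ and let $\bar J$ be the state of $\bar V$ along the trajectory of $a_0$. Let $\delta'\in(0,\frac12)$ be a small multiple of $\delta$. Take $T_0\le1$ from Proposition \ref{prop:control}, applied with $\delta'$. We decrease it so that $T_0(\|\bar u\|_{L^\infty}+1)$ is less than half the radius of $B$, and we fix $T\le T_0$. Set $H_{j+1}=\exp(0.15\sqrt{H_j})$, with $H_0$ so large that both propositions of Section \ref{sec:est} apply, $H_{j+1}\ge2H_j$, and $\sum_jH_j^{-1/4}<\delta'$.

\subsection{A chain of open sets}
We construct open sets $\cO_i\subset\cJ$ and numbers $\eps_i,\tau_i,p_i$ with
\begin{equation}\label{eq:chain}
\bar J\in\cO_0,\qquad\cO_{i-1}\subset\Pre(\cO_i;\eps_i,\tau_i)\quad\text{for all }i\ge1.
\end{equation}
Let $\mathcal N=\{J\in\cJ:|J(0)-\bar J(0)|<\delta'\}$. Proposition \ref{prop:control} gives finitely many moves within $\mathcal N$ from $\bar J$ to $\cG(H_0)$. We subdivide each of them into many equal moves. By convexity of the condition defining $\mathcal N$, the intermediate states remain in $\mathcal N$. Because $q>1$, we obtain in this way $n_0$ moves whose waves satisfy $|W_i(0)|<\eps_i$ with $\|(\eps_i)_{i\le n_0}\|_{\ell^q}<\delta'$. For $1\le i\le n_0$ we set $\tau_i=0$, $p_i=\frac12$ and
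\[
\cO_{n_0}=\cG(H_0)\cap\mathcal N,\qquad\cO_{i-1}=\Pre(\cO_i;\eps_i,0)\cap\mathcal N.
\]

For $j\ge0$ write $n_j=n_0+3j$. For $n_j<i\le n_{j+1}$ we set
\[
\eps_i=1/H_j,\qquad\tau_i=T-T/H_j,\qquad p_i=H_j^{-1/4}.
\]
We refer to conditions (b) and (c) of Proposition \ref{prop:cascade} with $H=H_j$; both are open conditions. Let $\cO_{n_j+3}$ be the set of states satisfying (c), and let $\cO_{n_j+2}=\Pre(\cO_{n_j+3};\eps_i,\tau_i)$. Let $\cO_{n_j+1}$ be the set of states in $\Pre(\cO_{n_j+2};\eps_i,\tau_i)$ that satisfy (b). Proposition \ref{prop:cascade} completes the proof of \eqref{eq:chain}.

\subsection{A sequence of regular solutions}
Let $V_0=\bar V$. Let $U_0$ be a disc centered at $a_0$, of radius less than half that of $B$, on which the states of $\bar V$ belong to $\cO_0$. Applying Lemma \ref{lem:lam} repeatedly, we obtain regular solutions $V_i$ on $[0,T]$ and open sets $U_i\subset U_{i-1}$ such that the states of $V_i$ lie in $\cO_i$ for all labels in $U_i$. Since $\sum p_i<\infty$,
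\begin{equation}\label{eq:c}
|U_i|\ge c:=|U_0|\prod_{l\ge1}(1-p_l)>0.
\end{equation}
We choose the frequencies with $K_{i+1}\ge2K_i$, and so large that the left-hand side of \eqref{eq:low} is at most $2^{-i}\delta'$ at step $i$. Then, for each $V_i$, the trajectories starting in $U_0$ stay in $B$ up to time $T$.

We estimate the initial data. Let $f_i=V_i(0)-V_{i-1}(0)\in C_c^\infty(U_{i-1})$ and $b_i=\eps_ip_i^{-2}$. Then $\|(b_i)\|_{\ell^q}\le C\delta'$ and $\sum_{i>n_0}b_i\le C\delta'$. By \eqref{eq:step} and Bernstein's inequality,
\[
2^l\|\Delta_lf_i\|_{L^\infty}\le Cb_i\min(2^l/K_i,\,K_i/2^l).
\]
The frequencies are lacunary, so Schur's test bounds the $B^1_{\infty,q}$ norm of every partial sum of $\sum f_i$ by $C\delta'$. It also shows that the series converges in $B^1_{\infty,1}$, because $(b_i)\in\ell^1$.

For the gradient, fix $a\in U_0$, and let $i$ be the last index in $\{0,\dots,n_0\}$ with $a\in U_i$. For $l\le i$ the states of $V_l$ at $a$ lie in $\mathcal N$, so $|\nabla V_l(0,a)-\nabla\bar V(0,a)|\le C\delta'$. If $i<n_0$, then $f_{i+1}$ is the only later term that can be nonzero near $a$, and $|\nabla f_{i+1}|\le Cb_{i+1}\le C\delta'$. If $i=n_0$, the later terms contribute at most $C\sum_{l>n_0}b_l\le C\delta'$. Altogether,
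\begin{equation}\label{eq:small}
\sup_i\|V_i(0)-\bar V(0)\|_{E_q}\le C\delta'<\delta.
\end{equation}

\subsection{Proof of Theorem \ref{thm:1}}
Given $M$, choose $j$ with $H_j>M$, and let $V=V_i$ with $i=n_j+1$. By (b), we have $\min(|\omega|,|\de_x\rho|,|\de_y\rho|)>M$ at time $T$ on the set $X(T,U_i)\subset B$. The flow preserves area, so this set has measure at least $c$ by \eqref{eq:c}. The bound on the datum is \eqref{eq:small}. \qed

\subsection{Proof of Theorem \ref{thm:2}}
Since $\tau_i\to T$ and $(b_i)\in\ell^1$, estimate \eqref{eq:step} shows that $V_i$ converges in $C([0,T'];L^2\cap C^1)$ for every $T'<T$. The flows and the states converge uniformly on $[0,T']$ as well. The limit $V$ solves \eqref{eq:Bk}, and $V(0)\in E_1$ satisfies the bound in \eqref{eq:small}.

The set $\bigcap_iU_i$ has measure at least $c$. Let $a$ belong to it. For $V_{n_{j+1}}$, condition (c) gives $\int_0^{T-T/H_{j+1}}|\omega|\,dt>H_j$ along the trajectory of $a$. On this time interval, all later steps together change the state by at most $C\delta'$. Letting $j\to\infty$, we get $\int_0^T|\omega(t,X(t,a))|\,dt=\infty$. Since $\dot\omega=\de_x\rho$ along the trajectory, the integral of $|\de_x\rho|$ diverges too. \qed

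\subsection{Proof of Theorem \ref{thm:3}}
We use the usual weak--strong estimate. Let $V$ be regular and $V'$ admissible. Testing the equations for $V'$ with $V$ and using the energy inequality gives
\[
\tfrac12\|V'-V\|_{L^2}^2\Big|_0^t\le\int_0^t\!\!\int\Big((\kappa-1)(\theta'-\theta)(u_2'-u_2)-(V'-V)\cdot\big((u'-u)\cdot\nabla\big)V\Big).
\]
By Gr\"onwall's lemma,
\begin{equation}\label{eq:ws}
\sup_{t\le T}\|V'(t)-V(t)\|_{L^2}\le C(V)\,\|V'(0)-V(0)\|_{L^2}.
\end{equation}

Fix an integer $n\ge1$ and a disc $B$. Consider the data in $\mathcal E_q$ for which every admissible solution on $[0,1/n]$ has both $\omega$ and $\de_x\rho$ of total variation larger than $n$, possibly infinite, on $(0,1/n)\times B$. Let $\mathcal V_{n,B}$ be the interior of this set. We claim that $\mathcal V_{n,B}$ is dense.

Take an $H^\infty$ datum, its regular solution $\bar V$, and $\delta>0$. Carry out the construction above with $T\le1/n$, and let $V=V_{n_{j+1}}$. Along each trajectory we have $\int_0^T|\de_x\rho|\,dt\ge T^{-1}\int_0^T|\omega|\,dt-|\omega(0)|$. So (c), \eqref{eq:c} and \eqref{eq:small} give, for large $j$,
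\[
\int_0^T\!\!\int_B|\omega|\ge cH_j>n,\qquad\int_0^T\!\!\int_B|\de_x\rho|\ge c(H_j-C)>n.
\]
Each of these strict inequalities is witnessed by a test function in $C_c^\infty((0,T)\times B)$ bounded by $1$. By \eqref{eq:ws}, the same test functions work for every admissible solution whose datum is close enough to $V(0)$ in $L^2$. Hence $V(0)\in\mathcal V_{n,B}$, and the claim follows from \eqref{eq:small}.

By Baire's theorem, the intersection of the sets $\mathcal V_{n,B}$, over all $n$ and all discs with rational center and radius, is a dense $G_\delta$. Let an admissible solution on $[0,\tau]$ have its datum in this set. Then both total variations on $(0,\tau)\times B$ exceed every integer $n\ge1/\tau$, so they are infinite. \qed

\begin{thebibliography}{99}
\bibitem{AS} T. Alazard and A. R. Said, \emph{Generic small-scale creation in the two-dimensional Euler equation}, arXiv:2603.13079.
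\bibitem{AB} L. Alp\"oge and T. Buckmaster, \emph{Blowup for the Boussinesq equations with smooth forcing}, manuscript (2026).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BHI} R. Bianchini, L. E. Hientzsch and F. Iandoli, \emph{Strong ill-posedness in $L^\infty$ of the 2D Boussinesq equations in vorticity form and application to the 3D axisymmetric Euler equations}, SIAM J. Math. Anal. 56 (2024), 5915--5968.
\bibitem{BM} R. Bianchini and L. Mart\'inez-Zoroa, \emph{Non existence of the stable 2D Boussinesq equations in $H^2$ via density-vorticity feedback}, arXiv:2609.38584.
\bibitem{BL} J. Bourgain and D. Li, \emph{Strong illposedness of the incompressible Euler equation in integer $C^m$ spaces}, Geom. Funct. Anal. 25 (2015).
\bibitem{CN} D. Chae and H.-S. Nam, \emph{Local existence and blow-up criterion for the Boussinesq equations}, Proc. Roy. Soc. Edinburgh Sect. A 127 (1997).
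\bibitem{CH} J. Chen and T. Y. Hou, \emph{Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data I: Analysis}, arXiv:2210.07191.
\bibitem{CHX} Chen, Hou and Xiang, \emph{On finite-time blow-up of the 2D inviscid Boussinesq equations}, preprint (2026), reference [12] of \cite{SWZ}.
\bibitem{CX} Q. Chen and Y. Xie, \emph{Norm inflation for inviscid and fully dissipative Boussinesq systems in supercritical spaces}, arXiv:2607.13694.
\bibitem{CFM} S. Conti, D. Faraco and F. Maggi, \emph{A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions}, Arch. Ration. Mech. Anal. 175 (2005).
\bibitem{CLM} D. C\'ordoba, A. La\'in-Sanclemente and L. Mart\'inez-Zoroa, \emph{Finite-time singularity via multi-layer degenerate pendula for the 2D Boussinesq equation with uniform $C^{1,\sqrt{4/3}-1-\eps}\cap L^2$ force}, preprint (2025).
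\bibitem{CC} A. D. D. Craik and W. O. Criminale, \emph{Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier--Stokes equations}, Proc. Roy. Soc. London Ser. A 406 (1986).
\bibitem{Ek} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974).
\bibitem{EM} T. M. Elgindi and N. Masmoudi, \emph{$L^\infty$ ill-posedness for a class of equations arising in hydrodynamics}, Arch. Ration. Mech. Anal. 235 (2020).
\bibitem{EP} T. M. Elgindi and F. Pasqualotto, \emph{From instability to singularity formation in incompressible fluids}, arXiv:2310.19780.
\bibitem{ESK} T. M. Elgindi and K. R. Shikh Khalil, \emph{Strong ill-posedness in $L^\infty$ for the Riesz transform problem}, arXiv:2207.04556.
\bibitem{FH} B. R. Fabijonas and D. D. Holm, \emph{Multi-frequency Craik--Criminale solutions of the Navier--Stokes equations}, arXiv:nlin/0304049.
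\bibitem{GH} O. Glass and T. Horsin, \emph{Approximate Lagrangian controllability for the 2-D Euler equation. Application to the control of the shape of vortex patches}, J. Math. Pures Appl. 93 (2010).
\bibitem{LY} J. Li and Y. Yu, \emph{Strong ill-posedness of the 2D Boussinesq equations in supercritical Besov spaces}, arXiv:2606.15541.
\bibitem{OAI} OpenAI, \emph{Finite time blowup for the Euler equation}, manuscript (2026).
\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, \emph{Finite-time blow-up for axisymmetric Euler equations with swirl}, arXiv:2612.10322.
\end{thebibliography}
\end{document}
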